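\documentclass{article}
\usepackage[margin=1truein]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\symdif}{\mathbin{\triangle}}

\begin{document}

\title{A Proof of the Multi-Labeled Proximity Conjecture\\ on Group-Labeled Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
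Let the elements of a matroid carry $k$ labelings to abelian groups, and call a basis feasible if, in each labeling, its label sum differs from a prescribed forbidden value.
Garamvölgyi, Mizutani, Oki, Schwarcz, and Yamaguchi conjectured that whenever feasible bases exist, one of them lies within $d(k)$ exchanges of any given basis, where $d(k)$ depends neither on the matroid nor on the groups.
This \emph{multi-labeled proximity conjecture} was known for $k\le 2$ and for special classes, such as representable matroids.

We prove the conjecture for all matroids, with $d(k)=k^{(1+o(1))k}$.
The theorem also allows arbitrary costs and finite sets of forbidden values.
For sparse paving matroids and for subsequence-interchangeably base orderable matroids, we obtain the optimal bound $2^k-1$.
Whether this bound holds for all matroids remains open.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid on a finite ground set $E$, and let $\psi\colon E\to\Gamma$ be a labeling to an abelian group.
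Given a finite set $F\subseteq\Gamma$, a basis $B$ is \emph{$F$-avoiding} if $\psi(B)\coloneqq\sum_{e\in B}\psi(e)$ lies outside $F$.
Parity and congruency conditions on bases are of this form.
Following work of Liu and Xu~\cite{LX}, Hörsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS} conjectured that every basis is within $|F|$ exchanges of an $F$-avoiding one, if there is any.
Garamvölgyi, Mizutani, Oki, Schwarcz, and Yamaguchi~\cite{GMOSY} proved this for sparse paving matroids and for $|F|\le4$.
Liu, Oki, and Xu~\cite{LOX} recently proved it in full, even in the presence of costs.

This paper concerns several such constraints at once.
We are given labelings $\psi_i\colon E\to\Gamma_i$ and nonempty finite sets $F_i\subseteq\Gamma_i$ for $i=1,\dots,k$, and we call a basis $B$ \emph{feasible} if $\psi_i(B)\notin F_i$ for every $i$.
One may merge the labelings into a single labeling to $\Gamma_1\times\dots\times\Gamma_k$, but the forbidden set then becomes a union of cosets, which can be arbitrarily large even for $k=2$.
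Thus the theorem of~\cite{LOX} gives no bound that is independent of the groups.
The following conjecture asks for one.

\begin{conjecture}[Multi-Labeled Proximity Conjecture~\cite{GMOSY}]\label{conj:multi}
For some computable function $d$, the following holds for all matroids and all abelian groups.
If $|F_1|=\dots=|F_k|=1$ and a feasible basis exists, then every basis $A$ admits a feasible basis $B$ with $|A\setminus B|\le d(k)$.
\end{conjecture}

An example in~\cite{GMOSY} forces $d(k)\ge 2^k-1$, which led to a sharper question.

\begin{question}[\cite{GMOSY}]\label{q:sharp}
Can one take $d(k)=2^k-1$ in Conjecture~\ref{conj:multi}?
\end{question}

The answer is affirmative for $k\le2$~\cite{GMOSY}.
For general $k$, the same paper proves Conjecture~\ref{conj:multi} for three classes:
(i) subsequence-interchangeably base orderable (SIBO) matroids, with the bound $\lfloor(e-1/2)k!\rfloor-1$;
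(ii) sparse paving matroids, with a bound exponential in $k!$; and
(iii) matroids representable over a fixed finite field.
As reported in~\cite{LOX}, Chen~\cite{Chen} has since obtained a sharp bound for representable matroids.
The conjecture for arbitrary matroids is recorded in~\cite{LOX} as open.

\paragraph{Our contributions.}
Our main result (Theorem~\ref{thm:main}) proves Conjecture~\ref{conj:multi} for all matroids, with
\[
d(k)\le(17000\,k\ln 4k)^k=k^{(1+o(1))k}.
\]
It holds in a weighted form: every minimum-cost basis is this close to a feasible basis of minimum cost.
It also covers arbitrary finite forbidden sets.
In terms of
\[
m\coloneqq\prod_{i=1}^k(|F_i|+1),
\]
the bound is $m^{O(\log\log m)}$, whereas no bound below $m-1$ is possible.
In particular, for fixed $m$, a minimum-cost feasible basis can be found with polynomially many independence queries and group operations, by searching the neighborhood of a greedy basis.

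The proof replaces the condition of avoiding given values by a condition of being close to zero.
Using characters, we map the labels to a torus of small dimension, so that every basis whose sum is near that of a given feasible basis is itself feasible.
We then prove an analog of Dirichlet's approximation theorem for matroid bases (Theorem~\ref{thm:dirichlet}).
The classical theorem supplies a suitable fractional basis, and we round it with an error that does not depend on the rank.

Our second result (Theorem~\ref{thm:sharp}) is the optimal bound $m-1$ for sparse paving matroids and for SIBO matroids, in the setting without costs.
It answers Question~\ref{q:sharp} for these classes, and its case $k=1$ contains the sparse paving theorem of~\cite{GMOSY}.
We do not settle Question~\ref{q:sharp} for arbitrary matroids.

\paragraph{Related work.}
For a single labeling, the bound $|F|$ of~\cite{LOX} is optimal and is stronger than Theorem~\ref{thm:main}.
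It is proved with the Kemperman--Scherk theorem, which we do not use.
Before that, Chen~\cite{Chen} and Bhardwaj~\cite{Bhardwaj} had independently treated one labeling on representable matroids; we know these two works only through their description in~\cite{LOX}.

Eisenbrand, Rohwedder, and W\k{e}grzycki~\cite{ERW} proved proximity bounds for integer vector labels that depend on the size of the labels.
Exchanges between sets of equally labeled elements and low-dimensional faces of the base polytope, both of which we use, appear in their work; for the latter, see also~\cite{GRSZ}.
Our rounding lemma is a variant of known martingale roundings in matroid polytopes~\cite{CVZ,BN}.
Bérczi, Liu, Reis, and Tarnawski~\cite{BLRT} give a related cost-preserving rounding.
We include a proof because we must also preserve one cardinality exactly.

The bound $2^k-1$ goes back to the theorem of Crittenden and Vanden Eynden~\cite{CV} on covering an interval by $k$ arithmetic progressions.
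Encoding such a covering by a short exponential sum is standard (see~\cite{BBMST}), as is the triangular matrix argument in Section~\ref{sec:sharp} (see~\cite{Frankl}).
These two tools give the SIBO case directly.
The sparse paving case needs a further argument, in which linear dependence plays the role that equality of labels has in~\cite[Section~3]{GMOSY}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and the results that we quote.
Section~\ref{sec:general} proves Conjecture~\ref{conj:multi}, and Section~\ref{sec:sharp} gives the optimal bounds for the two classes.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and we use $X+e$ and $X-e$ for adding and removing one element.
For a map $f$ from $E$ to an abelian group and $X\subseteq E$, let $f(X)\coloneqq\sum_{e\in X}f(e)$.
For $w\colon E\to\R^h$ and $z\in\R^E$, let $w(z)\coloneqq\sum_{e\in E}z_ew(e)$.
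Let $\TT\coloneqq\R/\Z$.
The distance of $t\in\TT$ from $0$ is denoted by $\|t\|$, and for $t\in\TT^h$ we put $\|t\|\coloneqq\max_i\|t_i\|$.
Throughout, $k\ge1$, and we assume that each $\Gamma_i$ is finitely generated.
This loses nothing, since we may pass to the subgroup generated by $F_i$ and the labels.

Our matroid terminology follows~\cite{Oxley}.
We use the following exchange property, also for singletons $X$.

\begin{lemma}[Greene~\cite{Greene}]\label{lem:greene}
If $A$ and $B$ are bases of a matroid and $X\subseteq A\setminus B$, then some $Y\subseteq B\setminus A$ makes both $(A\setminus X)\cup Y$ and $(B\setminus Y)\cup X$ bases.
\end{lemma}

The \emph{base polytope} $P(M)\subseteq\R^E$ is the convex hull of the incidence vectors $\one_B$ of the bases.

\begin{lemma}[Gelfand, Goresky, MacPherson, and Serganova~\cite{GGMS}]\label{lem:edges}
The two ends of any edge of $P(M)$ differ by $\one_{\{e\}}-\one_{\{f\}}$ for some $e,f\in E$.
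\end{lemma}

The differences of points in a face of a polytope span the same linear space as the edge directions of that face.
For $P(M)$, this space therefore has a basis of vectors with two nonzero coordinates each.

We also need the Azuma--Hoeffding inequality in the following form.

\begin{lemma}[see~\cite{McDiarmid}]\label{lem:azuma}
Let $\xi_0,\dots,\xi_h$ be a martingale such that, conditioned on the past, each increment lies in an interval of length $L$.
Then $\Pr[|\xi_h-\xi_0|\ge\lambda]\le2\exp(-2\lambda^2/(hL^2))$ for every $\lambda>0$.
\end{lemma}

A matroid of rank $\rho$ is \emph{sparse paving} if no two dependent sets of size $\rho$ differ by a single exchange; see~\cite{Bonin} for equivalent definitions.
It is \emph{SIBO}~\cite{Baumgart} if any two bases $A$ and $B$ can be listed as $a_1,\dots,a_\rho$ and $b_1,\dots,b_\rho$ so that, for all $i\le j$, replacing $b_i,\dots,b_j$ in $B$ by $a_i,\dots,a_j$ gives a basis.
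Uniform matroids belong to both classes.

\section{Proximity Theorem for Arbitrary Matroids}\label{sec:general}

For a positive integer $h$, define
\[
D(h)\coloneqq(17000\,h\ln4h)^h.
\]
This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a matroid with costs $c\colon E\to\R$, labelings $\psi_i\colon E\to\Gamma_i$, and nonempty finite sets $F_i\subseteq\Gamma_i$ for $i\in[k]$.
Suppose that a feasible basis exists, and let $h\coloneqq\sum_{i=1}^k\lceil\log_2(|F_i|+1)\rceil$.
Then for every minimum-cost basis $A$, there is a basis $B$ that has minimum cost among the feasible bases and satisfies $|A\setminus B|<D(h)$.
\end{theorem}

If each $F_i$ is a singleton, then $h=k$, and taking $c=0$ gives Conjecture~\ref{conj:multi}.
In general $h\le2\log_2m$, so $D(h)=m^{O(\log\log m)}$ as $m\to\infty$.
We derive the theorem from an approximation result for labels in a torus.

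\begin{theorem}\label{thm:dirichlet}
Let $M$ be a matroid with costs $c\colon E\to\R$ and a labeling $\theta\colon E\to\TT^h$.
Let $A$ be a minimum-cost basis, and let $B$ be a basis with $|A\setminus B|\ge D(h)$.
Then there is a basis $X\ne B$ such that
\[
A\cap B\subseteq X\subseteq A\cup B,\qquad c(X)\le c(B),\qquad\text{and}\qquad\|\theta(X)-\theta(B)\|<\tfrac15.
\]
\end{theorem}

Its proof uses two lemmas.
The first will let us assume that the labels are nearly constant on each of the two bases.

\begin{lemma}\label{lem:mono}
Suppose that $E$ is the disjoint union of bases $A$ and $B$, that $A$ has minimum cost, and that $E$ is colored with $N$ colors.
Then there are monochromatic sets $A'\subseteq A$ and $B'\subseteq B$, possibly of different colors, such that $|A'|=|B'|\ge|A|/N^2$, the set $(B\setminus B')\cup A'$ is a basis, and $c(A')\le c(B')$.
\end{lemma}

\begin{proof}
Choose a monochromatic $B_1\subseteq B$ with $|B_1|\ge|B|/N$.
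It is a basis of $M_1\coloneqq M/(B\setminus B_1)$.
Among the minimum-cost bases of $M_1$, let $A_1$ have the fewest elements in $B_1$.

We show that $A_1\subseteq A$.
Suppose that $b\in A_1\cap B_1$.
Lemma~\ref{lem:greene}, applied to the bases $A_1\cup(B\setminus B_1)$ and $A$ of $M$, gives $a\in A\setminus A_1$ such that $A_1-b+a$ is a basis of $M_1$ and $A-a+b$ is a basis of $M$.
Since $A$ has minimum cost, $c(a)\le c(b)$.
Thus $A_1-b+a$ contradicts the choice of $A_1$.

Now choose a monochromatic $A'\subseteq A_1$ with $|A'|\ge|A_1|/N\ge|A|/N^2$.
By Lemma~\ref{lem:greene} in $M_1$, there is $B'\subseteq B_1$ such that $(A_1\setminus A')\cup B'$ and $(B_1\setminus B')\cup A'$ are bases of $M_1$.
The first of these gives $|A'|=|B'|$ and, by the minimality of $c(A_1)$, also $c(A')\le c(B')$.
The second shows that $(B\setminus B')\cup A'$ is a basis of $M$.
\end{proof}

The second lemma rounds a fractional basis.
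The point is that the error depends only on $h$.

\begin{lemma}\label{lem:round}
Let $M$ be a matroid with costs $c\colon E\to\R$, let $w\colon E\to[-1,1]^h$, and let $Z\subseteq E$.
Suppose that $x\in P(M)$ and that $q\coloneqq x(Z)$ is an integer.
Then $M$ has a basis $X$ with
\[
|X\cap Z|=q,\qquad c(X)\le c(x),\qquad\text{and}\qquad\|w(X)-w(x)\|_\infty\le8\sqrt{h\ln4h}.
\]
\end{lemma}

\begin{proof}
For $y\in P(M)$, let $\Phi(y)$ be the face of $P(M)$ that contains $y$ in its relative interior.
Let $y_0$ be a vertex of the nonempty polytope
\[
\{\,z\in P(M)\mid z(Z)=q,\ c(z)=c(x),\ w(z)=w(x)\,\}.
\]
Only $h+2$ equations are imposed, so $\dim\Phi(y_0)\le h+2$; otherwise we could move from $y_0$ in two opposite directions while satisfying all of them.

We define random points $y_1,\dots,y_h$ as follows.
If $\dim\Phi(y_j)\le2$, let $y_{j+1}\coloneqq y_j$.
Otherwise, take three linearly independent edge directions of $\Phi(y_j)$.
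Some nonzero linear combination $v$ of them satisfies $v(Z)=c(v)=0$, and $v$ has at most six nonzero coordinates by Lemma~\ref{lem:edges}.
The line $y_j+\R v$ meets $\Phi(y_j)$ in a segment that contains $y_j$ in its interior.
Let $y_{j+1}$ be one of the two ends of this segment, with probabilities chosen so that its conditional expectation is $y_j$.
Both ends lie in proper faces of $\Phi(y_j)$.
Hence every outcome satisfies
\[
\dim\Phi(y_h)\le2,\qquad y_h(Z)=q,\qquad c(y_h)=c(x).
\]

The two ends of each segment lie in $[0,1]^E$ and differ in at most six coordinates.
So for each $i\in[h]$, the martingale $w_i(y_0),\dots,w_i(y_h)$ satisfies the hypothesis of Lemma~\ref{lem:azuma} with $L=6$.
With $\lambda\coloneqq\sqrt{18h\ln4h}$, we get
\[
\Pr\bigl[|w_i(y_h)-w_i(x)|\ge\lambda\bigr]\le2\exp\bigl(-\lambda^2/(18h)\bigr)=\frac1{2h}.
\]
By the union bound, we can fix an outcome with $\|w(y_h)-w(x)\|_\infty<\lambda$.

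Consider the polytope $Q\coloneqq\{\,z\in\Phi(y_h)\mid z(Z)=q\,\}$, which contains $y_h$.
A vertex of $Q$ is either a vertex of $\Phi(y_h)$ or an interior point of an edge of $\Phi(y_h)$ on which $z(Z)$ is not constant.
The latter is impossible: by Lemma~\ref{lem:edges}, the values of $z(Z)$ at the ends of such an edge are consecutive integers, and $q$ is an integer.
Thus a cheapest vertex of $Q$ is the incidence vector of a basis $X$ with $|X\cap Z|=q$ and $c(X)\le c(y_h)=c(x)$.

Finally, $\Phi(y_h)$ has dimension at most two, so at most four coordinates vary on it.
Therefore $\|w(X)-w(y_h)\|_\infty\le4$, and the total error is at most $\lambda+4\le8\sqrt{h\ln4h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
After deleting $E\setminus(A\cup B)$ and contracting $A\cap B$, the set $A\setminus B$ is still a minimum-cost basis.
We may therefore assume that $E$ is the disjoint union of $A$ and $B$.
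Let
\[
p\coloneqq\bigl\lceil40\sqrt{h\ln4h}\,\bigr\rceil\le41\sqrt{h\ln4h},
\]
so that $|A|\ge D(h)\ge10^hp^{2h}$.
Divide $\TT^h$ into $p^h$ half-open cubes of side $1/p$, and color each element $e$ by the cube that contains $\theta(e)$.
Let $A'$ and $B'$ be given by Lemma~\ref{lem:mono}, and put $n\coloneqq|A'|=|B'|\ge10^h$.
Both $A'$ and $B'$ are bases of the minor
\[
M'\coloneqq\bigl(M/(B\setminus B')\bigr)\big|(A'\cup B').
\]

Let $\alpha,\beta\in\R^h$ represent the centers of the cubes that contain the labels of $A'$ and of $B'$, respectively.
There is a map $w\colon A'\cup B'\to[-1,1]^h$ such that, modulo $\Z^h$,
\[
\theta(e)=\alpha+\frac{w(e)}{2p}\quad(e\in A'),\qquad\qquad
\theta(e)=\beta+\frac{w(e)}{2p}\quad(e\in B').
\]
Define
\[
\gamma\coloneqq\alpha-\beta+\frac{w(A')-w(B')}{2pn}\in\R^h.
\]
Modulo $\Z^h$, two of the points $0,\gamma,2\gamma,\dots,10^h\gamma$ lie in a common half-open cube of side $1/10$.
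Hence there is an integer $q$ with $1\le q\le10^h\le n$ and $\|q\gamma\|<1/10$.

The point $x\coloneqq(1-q/n)\one_{B'}+(q/n)\one_{A'}$ belongs to $P(M')$.
It satisfies $x(A')=q$, and $c(x)\le c(B')$ because $c(A')\le c(B')$.
Apply Lemma~\ref{lem:round} to $M'$, $w$, $Z=A'$, and $x$, and let $X'$ be the resulting basis.
It has $q$ elements in $A'$ and $n-q$ elements in $B'$.
Since $w(x)-w(B')=(q/n)(w(A')-w(B'))$, we obtain, modulo $\Z^h$,
\[
\theta(X')-\theta(B')=q(\alpha-\beta)+\frac{w(X')-w(B')}{2p}=q\gamma+\frac{w(X')-w(x)}{2p}.
\]
Consequently,
\[
\|\theta(X')-\theta(B')\|<\frac1{10}+\frac{8\sqrt{h\ln4h}}{2p}\le\frac15.
\]
We also have $c(X')\le c(B')$, and $X'\ne B'$ as $q\ge1$.
So $X\coloneqq(B\setminus B')\cup X'$ has all the required properties.
\end{proof}

It remains to pass from arbitrary groups to the torus.

\begin{lemma}\label{lem:separate}
Let $\Gamma$ be a finitely generated abelian group, let $G\subseteq\Gamma\setminus\{0\}$ be nonempty and finite, and let $t\coloneqq\lceil\log_2(|G|+1)\rceil$.
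Then there is a homomorphism $\varphi\colon\Gamma\to\TT^t$ with $\|\varphi(g)\|\ge1/5$ for every $g\in G$.
\end{lemma}

\begin{proof}
Choose a homomorphism $\chi\colon\Gamma\to\TT$ according to the Haar probability measure on the compact dual group of $\Gamma$.
For $g\ne0$, the value $\chi(g)$ is uniformly distributed on a nontrivial closed subgroup of $\TT$.
If this subgroup is $\TT$, then $\Pr[\|\chi(g)\|<1/5]=2/5$.
If it is cyclic of order $n\ge2$, the probability is $(2\lceil n/5\rceil-1)/n$.
This equals $1/n$ for $n\le5$ and is at most $(2n+3)/(5n)$ for $n\ge6$, so it never exceeds $1/2$.

Let the coordinates of $\varphi$ be $t$ independent copies of $\chi$.
The expected number of $g\in G$ with $\|\varphi(g)\|<1/5$ is at most $|G|2^{-t}<1$, so some outcome has no such $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the feasible bases of minimum cost, let $B$ minimize $|A\setminus B|$, and suppose that $|A\setminus B|\ge D(h)$.
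For each $i$, the set $G_i\coloneqq\{\,f-\psi_i(B)\mid f\in F_i\,\}$ does not contain $0$.
Let $\varphi_i$ be the homomorphism that Lemma~\ref{lem:separate} provides for $G_i$, and define $\theta\colon E\to\TT^h$ by
\[
\theta(e)\coloneqq\bigl(\varphi_1(\psi_1(e)),\dots,\varphi_k(\psi_k(e))\bigr).
\]
Let $X$ be the basis given by Theorem~\ref{thm:dirichlet}.
For each $i$ we have $\|\varphi_i(\psi_i(X)-\psi_i(B))\|<1/5$, so $\psi_i(X)-\psi_i(B)\notin G_i$.
Thus $X$ is feasible, and $c(X)\le c(B)$.
As $A\cap B\subseteq X\subseteq A\cup B$ and $X\ne B$, we also have $|A\setminus X|<|A\setminus B|$.
This contradicts the choice of $B$.
\end{proof}

\section{Optimal Proximity for Sparse Paving and SIBO Matroids}\label{sec:sharp}

We now drop the costs and prove the exact bound for two classes.
Recall that $m=\prod_{i=1}^k(|F_i|+1)$.

\begin{theorem}\label{thm:sharp}
Let $M$ be a sparse paving matroid or a SIBO matroid, and suppose that a feasible basis exists.
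Then every basis $A$ admits a feasible basis $B$ with $|A\setminus B|\le m-1$.
\end{theorem}

The next example, a mixed-radix version of~\cite[Example~5.1]{GMOSY}, shows that the bound is attained for any prescribed sizes of the sets $F_i$.

\begin{example}\label{ex:tight}
Let $n_1,\dots,n_k\ge2$, and put $N_0\coloneqq1$, $N_i\coloneqq n_1\cdots n_i$, and $m\coloneqq N_k$.
Take the uniform matroid of rank $m-1$ on the disjoint union of two sets $A$ and $B$ of size $m-1$.
Let $\psi_i\colon A\cup B\to\Z/N_i\Z$ be $1$ on $A$ and $0$ on $B$, and let $F_i$ consist of the $n_i-1$ nonzero multiples of $N_{i-1}$.
Then $B$ is feasible.
Any other basis $X$ has $j\coloneqq|X\cap A|\in[m-1]$, and $\psi_i(X)\in F_i$ for the least $i$ such that $N_i$ does not divide $j$.
So the only feasible basis is at distance $m-1$ from $A$.
\end{example}

For the rest of this section, fix a basis $A$ and a feasible basis $B$ that minimizes $|A\setminus B|$.
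Put $A_0\coloneqq A\setminus B$, $B_0\coloneqq B\setminus A$, and $r\coloneqq|A_0|=|B_0|$.
We have to show that $r<m$.
Vectors in $\CC^n$ are multiplied coordinatewise, and $\one$ is the all-ones vector.
Given vectors $u_e$, we write $u^Y\coloneqq\prod_{e\in Y}u_e$.

\begin{lemma}\label{lem:encode}
There are an integer $n\le m$, vectors $u_e\in(\CC\setminus\{0\})^n$ for $e\in A_0\cup B_0$, and a linear form $\ell(z)=\sum_{j=1}^n\gamma_jz_j$ with all $\gamma_j\ne0$, such that $\ell(\one)=1$ and
\[
\ell(u^Y)=0\quad\text{whenever $\emptyset\ne Y\subseteq A_0\cup B_0$ and $B\symdif Y$ is a basis.}
\]
\end{lemma}

\begin{proof}
Let $G_i\coloneqq\{\,f-\psi_i(B)\mid f\in F_i\,\}$, so that $0\notin G_i$.
The homomorphisms from $\Gamma_i$ to the multiplicative group of $\CC$ separate points and are closed under products.
Their restrictions to the finite set $G_i\cup\{0\}$ therefore span all complex functions on it, and some $|F_i|+1$ of them do so.
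Hence there is a linear combination $g_i$ of $|F_i|+1$ such homomorphisms with $g_i(0)=1$ and $g_i=0$ on $G_i$.

Let $\sigma_i\coloneqq\psi_i$ on $A_0$ and $\sigma_i\coloneqq-\psi_i$ on $B_0$, so that $\sigma_i(Y)=\psi_i(B\symdif Y)-\psi_i(B)$ for $Y\subseteq A_0\cup B_0$.
Expanding the product and discarding terms with coefficient zero, we can write
\[
\prod_{i=1}^kg_i(\sigma_i(Y))=\sum_{j=1}^n\gamma_j\prod_{e\in Y}u_{e,j}
\]
with $n\le m$ and with nonzero numbers $\gamma_j$ and $u_{e,j}$ that do not depend on $Y$.
The left side is $1$ for $Y=\emptyset$.
If $Y\ne\emptyset$ and $B\symdif Y$ is a basis, then this basis is closer to $A$ than $B$ is.
It is therefore infeasible, and the left side vanishes.
\end{proof}

We fix $n$, $u_e$, and $\ell$ as in the lemma.
The bilinear form $(y,z)\mapsto\ell(yz)$ on $\CC^n$ is nondegenerate, and orthogonality below refers to this form.

\begin{lemma}\label{lem:triangular}
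Let $t\ge0$, and let $x_1,\dots,x_t\in(\CC\setminus\{0\})^n$ satisfy $\ell(x_i\cdots x_j)=0$ for all $1\le i\le j\le t$.
Put $z_i\coloneqq x_i\cdots x_t$ for $i\in[t]$ and $z_{t+1}\coloneqq\one$.
If a subspace $W\subseteq\CC^n$ is orthogonal to $z_1,\dots,z_{t+1}$, then $n\ge t+1+\dim W$.
\end{lemma}

\begin{proof}
The number $\ell(z_iz_j^{-1})$ is $1$ for $i=j$, and it is $\ell(x_i\cdots x_{j-1})=0$ for $i<j$.
These numbers form a nonsingular triangular matrix, so $z_1,\dots,z_{t+1}$ are linearly independent.
Their orthogonal complement has dimension $n-t-1$ and contains $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for SIBO matroids]
List $A$ and $B$ as in the definition of SIBO.
If $a_i\in B$, then $a_i=b_i$, since $(B\setminus\{b_i\})\cup\{a_i\}$ is a basis.
Removing these positions and renumbering gives lists $a_1,\dots,a_r$ of $A_0$ and $b_1,\dots,b_r$ of $B_0$ with the same exchange property.
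Lemma~\ref{lem:triangular} applies with $t=r$, $x_j=u_{a_j}u_{b_j}$, and $W=\{0\}$, and it gives $m\ge n\ge r+1$.
\end{proof}

For sparse paving matroids no such lists are known to exist; see~\cite[Conjecture~6.1]{GMOSY}.
We use shorter lists and make up for the difference with the subspace $W$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for sparse paving matroids]
Suppose that $r\ge m$.
Then $r\ge2$ and $n\le r$.
We refer to $A_0$ and $B_0$ as the two \emph{sides}.
A set $Y\subseteq A_0\cup B_0$ is \emph{balanced} if it is nonempty and has equally many elements on both sides.
A balanced set $Y$ is \emph{exceptional} if $\ell(u^Y)\ne0$.
In that case $B\symdif Y$ has size $|B|$ and is dependent, by Lemma~\ref{lem:encode}.
Since $M$ is sparse paving and $A$ is a basis, we have the following.
\begin{enumerate}[label=(P\arabic*)]
\item If $Y$ is exceptional, and $e\in Y$ and $f\notin Y$ lie on the same side, then $Y-e+f$ is not exceptional.
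\item If $Y$ is exceptional, $a\in A_0\setminus Y$, and $b\in B_0\setminus Y$, then $Y+a+b$ is not exceptional.
\item The set $A_0\cup B_0$ is not exceptional.
\end{enumerate}
We will use no other information about $M$, so the two sides now play symmetric roles.
For $S\subseteq A_0\cup B_0$, let $\langle S\rangle$ be the linear span of the vectors $u_e$ with $e\in S$.

\begin{claim}\label{cl:safe}
Let $Y$ be balanced, let $e\in Y$, and let $S$ be the side that contains $e$.
If $u_e\in\langle S\setminus Y\rangle$, then $Y$ is not exceptional.
\end{claim}

\begin{proof}
Write $u_e=\sum_{f\in S\setminus Y}\mu_fu_f$.
Then $\ell(u^Y)=\sum_{f\in S\setminus Y}\mu_f\,\ell(u^{Y-e+f})$.
If $Y$ were exceptional, every term on the right would vanish by (P1), a contradiction.
\end{proof}

By symmetry, assume that $s\coloneqq\dim\langle A_0\rangle\ge\dim\langle B_0\rangle$.
Note that $s\ge1$.
Choose $I\subseteq A_0$ with $|I|=s$ and $\langle I\rangle=\langle A_0\rangle$.
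Put $t\coloneqq r-s$, and write $A_0\setminus I=\{a_1,\dots,a_t\}$.
It suffices to find distinct $b_1,\dots,b_t,b\in B_0$ such that none of the sets
\[
Y_{i,a}\coloneqq\{a_i,\dots,a_t\}\cup\{b_i,\dots,b_t\}\cup\{a,b\}\qquad(i\in[t+1],\ a\in I)
\]
is exceptional.
Indeed, put $x_j\coloneqq u_{a_j}u_{b_j}$.
As $u_{a_j}\in\langle I\rangle$, Claim~\ref{cl:safe} gives $\ell(x_i\cdots x_j)=0$ for all $i\le j$.
The condition on the sets $Y_{i,a}$ says that the $s$-dimensional space $W\coloneqq u_b\langle I\rangle$ is orthogonal to the vectors $z_i$ of Lemma~\ref{lem:triangular}.
That lemma then yields $n\ge t+1+s=r+1$, contrary to $n\le r$.

Suppose first that some $C\subseteq B_0$ with $|C|\le s$ indexes a linearly dependent family.
Choose $b\in C$ with $u_b\in\langle C-b\rangle$, and choose $b_1,\dots,b_t$ from $B_0\setminus C$, which has at least $t$ elements.
By Claim~\ref{cl:safe} with $e=b$, no $Y_{i,a}$ is exceptional, and we are done.

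We may thus assume that any $s$ elements of $B_0$ index a basis of $\langle B_0\rangle$.
For $i\ge2$, the set $Y_{i,a}$ misses at least $s$ elements of $B_0$, so it is not exceptional by Claim~\ref{cl:safe}, however the $b_j$ and $b$ are chosen.
Only $i=1$ is left.
That is, we need a set $T\subseteq B_0$ of size $t+1$ such that $T\cup(A_0\setminus I)\cup\{a\}$ is not exceptional for any $a\in I$.
We distinguish three cases.

\smallskip
(1) Suppose that $s=1$.
Then $T=B_0$ works by (P3).

\smallskip
(2) Suppose that $1<s<r$.
A balanced pair misses $r-1\ge s$ elements of $B_0$, so it is not exceptional by Claim~\ref{cl:safe}.
Hence $\langle A_0\rangle$ and $\langle B_0\rangle$ are orthogonal.
Both have dimension $s$, so $2s\le n\le r$, which gives $s\le t$.
Since $s\ge2$, we can fix $T^+\subseteq B_0$ of size $t+2$.
By (P1), each $a\in I$ rules out at most one of the $t+2$ subsets of $T^+$ of size $t+1$.
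As $|I|=s<t+2$, one of these subsets is a suitable $T$.

\smallskip
(3) Suppose that $s=r$.
We show that this cannot happen.
Here $n=r$, and each side indexes a basis of $\CC^n$.
Fix $b\in B_0$.
By nondegeneracy, $\{a,b\}$ is exceptional for some $a\in A_0$.
Take $a'\in A_0-a$.
By (P1) and (P2), respectively, the vectors $u_a$ and $u_au_bu_{a'}$ are orthogonal to $\langle B_0-b\rangle$.
This space has dimension $n-1$, so the two vectors are proportional.
Therefore $u_bu_{a'}$ is a nonzero multiple of $\one$, and $\ell(u_bu_{a'})\ne0$.
Thus $\{a',b\}$ is exceptional as well, which contradicts (P1).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved Conjecture~\ref{conj:multi}, together with its weighted version, for all matroids.
The least admissible value of $d(k)$ lies between $2^k-1$ and $k^{(1+o(1))k}$, and the lower bound is exact for sparse paving and SIBO matroids.
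Question~\ref{q:sharp} remains open for arbitrary matroids, and we do not know whether $d(k)=2^{O(k)}$.
Such a bound would follow from an affirmative answer to the next question.

\begin{question}
Does Theorem~\ref{thm:dirichlet} hold with $C^h$ in place of $D(h)$, for an absolute constant $C$?
\end{question}

A better error term in Lemma~\ref{lem:round} cannot achieve this on its own.
To see why, take the partition matroid whose bases contain one element from each of $h$ pairs $\{a_j,b_j\}$.
Let $w(a_1),\dots,w(a_h)$ be the columns of a Hadamard matrix, let $w(b_j)=0$ and $Z=\emptyset$, and let all coordinates of $x$ be $1/2$.
Every basis $X$ then has $\|w(X)-w(x)\|_2=h/2$, and hence $\|w(X)-w(x)\|_\infty\ge\sqrt h/2$.

For the exact bound, Section~\ref{sec:sharp} suggests a question without groups.
By Lemma~\ref{lem:encode}, an affirmative answer would give the bound $m-1$ for all matroids.

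\begin{question}
Let the ground set of a matroid of rank $r$ be the disjoint union of two bases, one of which is $B$.
Suppose that a function $X\mapsto\sum_{j=1}^n\gamma_j\prod_{e\in X}u_{e,j}$, with nonzero complex numbers $u_{e,j}$, vanishes on every basis except $B$, where it is nonzero.
Must $n\ge r+1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBMST}
P.~Balister, B.~Bollobás, R.~Morris, J.~Sahasrabudhe, and M.~Tiba.
Covering intervals with arithmetic progressions.
\emph{Acta Math. Hungar.}, 161:197--200, 2020.

\bibitem{BN}
N.~Bansal and V.~Nagarajan.
Approximation-friendly discrepancy rounding.
In \emph{A Journey Through Discrete Mathematics}. Springer, 2017.

\bibitem{Baumgart}
M.~Baumgart.
\emph{Ranking and Ordering Problems of Spanning Trees}.
PhD thesis, Technische Universität München, 2009.

\bibitem{BLRT}
K.~Bérczi, S.~Liu, V.~Reis, and J.~Tarnawski.
Weighted equitability and matroid-constrained discrepancy.
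arXiv:2608.13983, 2026.

\bibitem{Bhardwaj}
Bhardwaj.
Work on the proximity conjecture for representable matroids, 2026. Cited after~\cite{LOX}.

\bibitem{Bonin}
J.~E. Bonin.
Basis-exchange properties of sparse paving matroids.
\emph{Adv. in Appl. Math.}, 50:6--15, 2013.

\bibitem{CVZ}
C.~Chekuri, J.~Vondrák, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
In \emph{Proc. FOCS}, pages 575--584, 2010.

\bibitem{Chen}
Chen.
Work on sharp proximity bounds for representable matroids, 2026. Cited after~\cite{LOX}.

\bibitem{CV}
R.~B. Crittenden and C.~L. Vanden Eynden.
Any $n$ arithmetic progressions covering the first $2^n$ integers cover all integers.
\emph{Proc. Amer. Math. Soc.}, 24:475--481, 1970.

\bibitem{ERW}
F.~Eisenbrand, L.~Rohwedder, and K.~W\k{e}grzycki.
Sensitivity, proximity and FPT algorithms for exact matroid problems.
In \emph{Proc. FOCS}, pages 1610--1620, 2024.

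\bibitem{Frankl}
P.~Frankl.
An extremal problem for two families of sets.
\emph{European J. Combin.}, 3:125--127, 1982.

\bibitem{GMOSY}
D.~Garamvölgyi, R.~Mizutani, T.~Oki, T.~Schwarcz, and Y.~Yamaguchi.
Towards the proximity conjecture on group-labeled matroids.
In \emph{Proc. ICALP}, article 85, 2025.
Numbered references are to the November 2024 version of arXiv:2411.06771.

\bibitem{GGMS}
I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson, and V.~V. Serganova.
Combinatorial geometries, convex polyhedra, and Schubert cells.
\emph{Adv. Math.}, 63:301--316, 1987.

\bibitem{GRSZ}
F.~Grandoni, R.~Ravi, M.~Singh, and R.~Zenklusen.
New approaches to multi-objective optimization.
\emph{Math. Program.}, 146:525--554, 2014.

\bibitem{Greene}
C.~Greene.
A multiple exchange property for bases.
\emph{Proc. Amer. Math. Soc.}, 39:45--50, 1973.

\bibitem{HIMOS}
F.~Hörsch, A.~Imolay, R.~Mizutani, T.~Oki, and T.~Schwarcz.
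Problems on group-labeled matroid bases.
In \emph{Proc. ICALP}, article 86, 2024.

\bibitem{LOX}
S.~Liu, T.~Oki, and C.~Xu.
Proximity theorem and FPT algorithm for minimum group-labeled matroid bases.
arXiv:2610.32798, 2026.

\bibitem{LX}
S.~Liu and C.~Xu.
On the congruency-constrained matroid base.
In \emph{Proc. IPCO}, 2024. arXiv:2311.11737.

\bibitem{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\end{thebibliography}

\end{document}
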